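\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[teo]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Confinement near nilpotent singularities]{Confining entire solutions of complex ODEs near nilpotent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the confinement theorems of Rebelo and Reis by locating the singular points responsible for confinement. If an entire solution of a non-affine polynomial vector field on $\C^n$ has Zariski closure of dimension $m$, it is confined near the singular points at infinity having at least $m$ vanishing eigenvalues. The number $m$ is optimal, and neither completeness nor any condition on the singularities is needed. In particular, every complete polynomial vector field of degree at least~$2$ has a nilpotent singularity at infinity. We also correct the original estimate along steepest descent trajectories and make it uniform, and we show that finite invariant measures of complete polynomial flows are carried by pluripolar sets.
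\end{abstract}

\maketitle

\noindent \hspace{1.2cm} {\small AMS-Classification 37F75, 34M05, 32H30}

\section{Introduction}

This paper studies where the entire solutions of a polynomial vector field spend their time. The Introduction contains the statements. The method and its relation to earlier work are discussed in Section~2.

Throughout, $X=X_0+\cdots+X_d$ is a polynomial vector field of degree $d\geq 2$ on $\C^n$, $n\ge 2$, split into homogeneous components, and $\Delta_\infty=\C P(n)\setminus\C^n$. The singular set of $X$ in $\C P(n)$ is
$$
S(X)=\{x\in\C^n \,;\, X(x)=0\}\cup\{[v]\in\Delta_\infty \,;\, X_d(v)\wedge v=0\}.
$$
The field is complete if all its solutions are entire. For complete $X$, Theorem~A of Rebelo and Reis \cite{RR} asserts that, along certain real paths going off to infinity, a solution spends only a finite time outside any given neighborhood of $S(X)$. Their Theorem~A$'$ is an averaged version over an unbounded region of the time plane. Their Theorem~B asserts complete integrability when all singularities at infinity are non-degenerate or are codimension~$1$ saddle-nodes.

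We shall see that a much smaller set suffices. For $1\leq m\leq n$, let
$$
\Sigma_m=\{[v]\in\Delta_\infty \,;\, X_d(v)=0 \text{ and } t^m \text{ divides } \det(t-DX_d(v))\}.
$$
By Euler's identity $\Sigma_1=\{X_d=0\}$, and $S(X)\supset\Sigma_1\supset\cdots\supset\Sigma_n$. If $z$ is a local equation of $\Delta_\infty$, the holomorphic vector field $z^{d-1}X$ vanishes at each $[v]\in\Sigma_1$, and its eigenvalues there are those of $DX_d(v)$ up to a common non-zero factor. Thus $\Sigma_n$ is the set of \emph{nilpotent} singularities at infinity.

To allow neighborhoods that shrink at infinity, put
$$
R(x)=(1+|x|^2)^{1/2},\qquad y(x)=(1,x)/R(x)\in\C^{n+1}.
$$
Let $Z_m\subset\{0\}\times\C^n$ be the cone over $\Sigma_m$, origin included. For $a>0$ set
$$
V_m(a)=\{x\in\C^n \,;\, \dist(y(x),Z_m)<R(x)^{-a}\}.
$$
Every neighborhood of $\Sigma_m$ in $\C P(n)$ contains all but a bounded part of $V_m(a)$. If $\Sigma_m$ is empty, so is $V_m(a)$.

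\vspace{0.2cm}

\noindent {\bf Theorem~A}. {\sl For each $m\in\{1,\ldots,n\}$ there are $a>0$ and an algebraic set $E_m\subset\C^n$ of dimension less than $m$ with the following property. Let $\varphi$ be a non-constant entire solution of $X$ whose image is not contained in $E_m$. Then there is a proper path $c:[0,\infty)\to\C$, with $c(0)=0$ and parameterized by arc length, such that
$$
\meas\,\{t\geq 0 \,;\, \varphi(c(t))\notin V\}<\infty
$$
for $V=V_m(a)$ and for every neighborhood $V$ of $\Sigma_m$ in $\C P(n)$.}

\vspace{0.2cm}

The case $m=1$ covers every non-constant entire solution, and it already discards the zeros of $X$ in $\C^n$. The case $m=n$ says that all entire solutions not contained in a fixed algebraic hypersurface are confined near the nilpotent singularities. The statement is sharp in two respects. The set $\Sigma_m$ cannot be replaced by $\Sigma_{m+1}$ (Example~\ref{ex-m}), and $\Sigma_n$ cannot be replaced by the set of points with zero linear part (Example~\ref{ex-nil}).

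The averaged version involves no choice of path or region. Let $B_r\subset\C$ be the disc of radius $r$ about $0$, and let $dA$ be Lebesgue measure.

\vspace{0.2cm}

\noindent {\bf Theorem~A$'$}. {\sl Let $\varphi$ be a transcendental entire solution of $X$ whose Zariski closure has dimension at least $m$, and let $V$ be as in Theorem~A. Then
$$
\lim_{r\to\infty}\frac{\int_{B_r\cap\varphi^{-1}(V)}\log R(\varphi)\,dA}{\int_{B_r}\log R(\varphi)\,dA}=1 .
$$}

\vspace{0.1cm}

Unlike the average in \cite{RR}, this one is taken over the whole plane, and it is weighted. The weight cannot be dropped (Example~\ref{ex-weight}).

When there is no singular point to be confined to, the solutions become algebraically degenerate.

\vspace{0.2cm}

\noindent {\bf Theorem~B}. {\sl If $\Sigma_m$ is empty, then all non-constant entire solutions of $X$ lie in one algebraic set of dimension less than $m$. In particular, every complete polynomial vector field of degree at least~$2$ has a nilpotent singularity at infinity.}

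\vspace{0.2cm}

Compare this with Theorem~B of \cite{RR}, where $X$ is complete and its zero set has codimension at least~$2$. In that setting $z^{d-1}X$ generates the foliation along $\Delta_\infty$, by \cite[Lemma~6.1]{RR}. That theorem requires at least $n-1$ non-zero eigenvalues at each singular point in $\Delta_\infty$, and it excludes Poincar\'e-Dulac singularities. By Theorem~B, \emph{one} non-zero eigenvalue at each such point already forces a complete vector field to be affine. The singular points need not be isolated.

The paths used in \cite{RR} are explicit. One fixes a linear form $f$ and follows the trajectories of a real foliation $\calh^\theta$, $|\theta|<\pi/2$, which make an angle $\theta$ with the direction of steepest descent of $|z|=1/|f|$ on the leaves. For these particular paths the statement needs a correction: in Example~\ref{ex-counter} it fails for every admissible linear form. It becomes true, with a bound independent of the initial point, when $f$ is a generic polynomial of degree $n+1$.

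\vspace{0.2cm}

\noindent {\bf Theorem~C}. {\sl Let $f$ be a generic polynomial of degree $n+1$, let $V$ be a neighborhood of $S(X)$ and let $\kappa\in(0,1]$. There is a constant $C$ with the following property. Suppose that $\varphi$ is an entire solution, and that $c$ is a piecewise $C^1$ path parameterized by arc length along which $w(t)=f(\varphi(c(t)))$ satisfies $|w|'\geq\kappa|w'|$ almost everywhere. Then
$$
\meas\,\{t \geq 0\,;\, \varphi(c(t))\notin V\}\leq C\,(1+|w(0)|)^{-(d-1)/\deg f}.
$$}

\vspace{0.1cm}

The choice $\kappa=\cos\theta$ covers all trajectories of the foliation $\calh^\theta$ defined by $f$. For an arbitrary non-constant $f$, including a linear one, the same bound holds with $S(X)$ replaced by an explicit algebraic set $N_f$ (Section~5).

Rebelo and Reis regard confinement as a strong failure of ergodicity. Our last result is a statement of this kind that involves no weights.

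\vspace{0.2cm}

\noindent {\bf Theorem~D}. {\sl If $X$ is complete, then every finite Borel measure on $\C^n$ invariant by its complex flow is carried by a pluripolar set. In particular, there is no absolutely continuous invariant probability measure.}

\vspace{0.2cm}

We have not been able to show that such a measure is carried by the zeros of $X$. This question is recorded in the Appendix.

\section{Outline of the method, related work and background}

\subsection{The method and earlier results}

At a point of size $R$, the natural time scale of $X$ is $R^{1-d}$. We call the point \emph{slow} if the first derivatives of the solution through it are much smaller than this scale predicts. An entire solution can afford only a little time at points that are not slow. This is the mechanism exploited in \cite{RR}.

Slow points of large size are close to $\Sigma_1$. Away from $\Sigma_m$ they are also extremely close to formal center manifolds of dimension less than $m$. Counting dimensions, we find polynomials that are very small at all these points and that do not vanish identically on a prescribed $m$-dimensional variety. Such a polynomial then takes over the role of the coordinate $1/z$. The main difficulty is that $\Sigma_1$ may be singular and of positive dimension, with eigenvalues that degenerate along it. This is dealt with in Section~3.

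The use of sections vanishing to high order on formal invariant varieties is due to McQuillan \cite{M1}, who introduced it for foliated surfaces together with his refined tautological inequality. See also \cite{PS} and the recent preprint \cite{SMT}. It was extended to certain codimension~$1$ foliations by Gasbarri, Pacienza and Rousseau \cite{GPR}. Deng \cite{De} proved algebraic degeneracy of entire curves tangent to foliations by curves with big canonical bundle and simple absolutely isolated singularities. McQuillan's preprint \cite{M2} concerns canonical singularities in higher dimension. We have not been able to compare our work with it, and the case $m=n$ of Theorem~B may be accessible by those methods. These degeneracy theorems restrict the singularities, whereas Theorems~A and~A$'$ allow arbitrary ones and single out those that carry the solution.

For $n=2$, complete polynomial vector fields are classified \cite{Br}; see also \cite{Re,BG}. Integrability in dimension~$3$ is studied in \cite{RR2}, and the results of \cite{RR} are surveyed in \cite{Rs}. As for Theorem~D, the maximum principle alone does not exclude invariant measures. Indeed, Weiss \cite{We} constructed translation-invariant probability measures on non-constant entire functions; see also \cite{BGLS}.

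\subsection{Notation and standard facts}

We write $a\lesssim b$ for $a\leq Cb$. On $\C^{n+1}$, with coordinates $y=(y_0,y')$, consider the homogeneous vector field
$$
\tX(y)=\Big(0,\sum_{j=0}^d y_0^{d-j}X_j(y')\Big).
$$
Denote by $x^{(k)}$ the $k$-th derivative at time $0$ of the solution of $X$ issued from $x$, and define $y^{(k)}$ likewise for $\tX$. The map $y\mapsto y^{(k)}$ is homogeneous of degree $1+k(d-1)$, and it sends $(1,x)$ to $(0,x^{(k)})$ for $k\ge1$. A point $x$ is called \emph{$M$-slow} if
$$
|x^{(k)}|\leq R(x)^{1+k/2}\qquad(1\leq k\leq M).
$$
Since $d\geq2$, the point $y=y(x)$ then satisfies
\begin{equation}\label{slow}
|y|=1,\qquad |y_0|\leq\varepsilon,\qquad |y^{(k)}|\leq\varepsilon^k\quad(1\leq k\leq M)
\end{equation}
with $\varepsilon=R(x)^{-1/2}$.

We use the following classical results.

\begin{enumerate}
\item[(F1)] On a compact set, some power of the distance to a non-empty algebraic set is bounded by a constant times the norm of its equations (\L ojasiewicz). A real semi-algebraic function of $t>0$ is bounded by a negative power of $t$ near $0$. See \cite[\S2.6]{BCR}.

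\item[(F2)] Let $g\not\equiv0$ be entire, with Nevanlinna characteristic $T(r,g)$, and let $k\geq1$. For $1\leq r<r'$, the mean of $\log^+|g^{(k)}/g|$ over the circle of radius $r$ is at most
$$
C(g,k)\Big(1+\log^+T(r',g)+\log r'+\log^+\frac1{r'-r}\Big).
$$
This is the lemma on the logarithmic derivative \cite{Ya}.

\item[(F3)] Let $\mathbb B=\{|p|\leq\rho\}$. A polynomial map $G$ of degree at most $k$ satisfies $|G(p)|\leq\max(1,|p|/\rho)^k\sup_{\mathbb B}|G|$. A family of plurisubharmonic functions on $\C^n$ that is locally uniformly bounded above, and whose members have supremum $0$ on $\mathbb B$, is bounded in $L^1_{\rm loc}$. A countable union of pluripolar sets is pluripolar. See \cite{Ho,Kl}.
\end{enumerate}

\section{Center manifolds at infinity and auxiliary polynomials}

Fix $m\in\{1,\ldots,n\}$. This section is devoted to the following statement.

\begin{prop}\label{aux}
There is $a>0$, depending only on $X$ and $m$, with the following property. Let $Y\subset\C^n$ be an irreducible algebraic variety of dimension at least $m$, and let $A\geq1$. Then there are integers $D,M\geq1$, a number $R_0$ and a polynomial $P$ of degree at most $D$, not identically zero on $Y$, such that
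$$
|P(x)|\leq R(x)^{-AD}
$$
for every $M$-slow point $x\notin V_m(a)$ with $R(x)\geq R_0$.
\end{prop}

We first work along one irreducible algebraic variety $W\subset Z_1$ that is not contained in $Z_m$. Set $r=\dim W$. For $w=(0,v)\in W$, the eigenvalues of $D\tX(w)$ are $0$ and those of $DX_d(v)$. Hence the multiplicity $\nu$ of the eigenvalue $0$ at a generic point of $W$ satisfies $1\leq\nu\leq m$. Since $\tX$ vanishes on $W$, the tangent spaces of $W$ lie in $\ker D\tX$.

Over the field $\C(W)$, split the ambient space into the generalized kernel of $D\tX$ and the invariant complement on which $D\tX$ is invertible. Choose a basis $U=(u_1,\ldots,u_\nu)$ of the former such that $u_1,\ldots,u_r$ span the tangent space of $W$ and each $D\tX\,u_i$ is a combination of $u_1,\ldots,u_{i-1}$. Choose any basis $U'$ of the latter. In the coordinates $(\xi,\eta)$ given by
\begin{equation}\label{coord}
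y=w+U(w)\xi+U'(w)\eta ,
\end{equation}
where $w$ is a parameter, the field $\tX$ reads
$$
\dot\xi=f(\xi,\eta),\qquad \dot\eta=B\eta+g(\xi,\eta).
$$
Here $B$ is an invertible matrix and $f,g$ are polynomials without constant term. The map $g$ has no linear part, and the linear part of $f_i$ involves only the $\xi_j$ with $j>i$.

Take a polynomial $q\not\equiv0$ on $W$ such that $W^\circ=W\setminus\{q=0\}$ is smooth and the ring $\calo=\C[W][1/q]$ contains the entries of $(U\,U')^{\pm1}$ and $B^{\pm1}$ and the coefficients of $f$ and $g$. These finitely many elements, together with the coordinates of $w$, will be called \emph{generators}. Let $\calo_k$ be the span of the products of at most $k$ generators, with $\calo_0=\C$ and $\calo_k=0$ for $k<0$. The generators span an algebra of transcendence degree $r$, so Hilbert's theorem gives
\begin{equation}\label{hilbert}
\dim\calo_k\lesssim(k+1)^r .
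\end{equation}

We need the complexity of the Taylor coefficients of the center manifold to grow only linearly with their order. Give $\xi_i$ the weight $\nu+i$, and write $\wt\alpha$ for the weight of $\xi^\alpha$. For an integer $l$, let $J_l$ be the space of formal series $\sum c_\alpha\xi^\alpha$ with $c_\alpha\in\calo_{2\wt\alpha-l}$. The generators lie in $J_{-1}$, and
$$
J_{l+1}\subset J_l,\quad J_lJ_{l'}\subset J_{l+l'},\quad \xi_i\in J_{2(\nu+i)},\quad \partial_{\xi_i}J_l\subset J_{l-2(\nu+i)} .
$$
The word ``order'' will always refer to the usual degree in $\xi$.

\begin{lema}\label{center}
There is a formal series $h(\xi)$ of order at least $2$, with components in $J_{4\nu}$, such that $Dh\cdot f(\xi,h)=Bh+g(\xi,h)$.
\end{lema}

\begin{proof}
Set $\Theta(h)=B^{-1}\big(Dh\cdot f(\xi,h)-g(\xi,h)\big)$. This operator preserves the series of order at least $2$.

Suppose that $h$ has components in $J_{4\nu}$. Then all $\xi_j$ and $h_j$ lie in $J_{2\nu+2}$, so the non-linear terms of $f(\xi,h)$ and $g(\xi,h)$ lie in $J_{4\nu+3}$. The linear part of $f_i$ lies in $J_{2(\nu+i)+1}$, and hence so does $f_i(\xi,h)$. It follows that $Dh\cdot f(\xi,h)$ has components in $J_{4\nu+1}$, and that $\Theta(h)$ has components in $J_{4\nu}$.

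Now let $h,\bar h$ have order at least $2$, and suppose that all monomials of $h-\bar h$ have weight at least $\omega$. Every monomial of $f_i(\xi,h)$ has weight greater than $\nu+i$, and $\eta$ occurs only in non-linear terms of $f$ and $g$. Therefore all monomials of $\Theta(h)-\Theta(\bar h)$ have weight at least $\omega+1$. The iterates $\Theta^k(0)$ thus stabilize coefficient by coefficient, and their limit is the required series.
\end{proof}

Let $\mathcal P_M$ be the space of polynomials of degree at most $M$ on $\C^{n+1}$. Let $\mathcal P_M(W)$ consist of those $Q\in\mathcal P_M$ for which the series $Q(w+U\xi+U'h(\xi))$, restricted to $\xi_1=\cdots=\xi_r=0$, has order at least $M$.

For any $Q\in\mathcal P_M$ this series lies in $J_{-M}$. Since $\wt\alpha\leq2\nu|\alpha|$, its coefficients with $|\alpha|<M$ lie in $\calo_{(4\nu+1)M}$. At most $M^{\nu-r}$ of them are required to vanish. By \eqref{hilbert},
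\begin{equation}\label{codim}
\operatorname{codim}\mathcal P_M(W)\leq CM^{\nu}\leq CM^m ,
\end{equation}
with $C$ independent of $M$.

\begin{lema}\label{stratum}
There is $\gamma>0$ such that the following holds for all $M\geq1$ and $Q\in\mathcal P_M(W)$. Let $\delta>0$ be small enough, and let $y$ satisfy $|y|=1$ and $|y^{(k)}|\leq\delta^{2k}$ for $1\leq k\leq M$. Suppose that $|y-w_0|\leq\delta$ for some $w_0\in W$ with $|q(w_0)|\geq\delta^\gamma$. Then $|Q(y)|\lesssim\delta^{M/2}$. The implied constant and the threshold for $\delta$ may depend on $M$ and $Q$, but not on $y$ or $w_0$.
\end{lema}

\begin{proof}
\emph{Step 1: choice of the base point.} Restrict \eqref{coord} to $\xi_1=\cdots=\xi_r=0$. This gives a map $W^\circ\times\C^{n+1-r}\to\C^{n+1}$ which is a local biholomorphism along $W^\circ\times\{0\}$. By compactness, for each $t>0$ there is $L\geq1$ with the following property. If $w_0\in W$, $|w_0|\leq2$, $|q(w_0)|\geq t$ and $|y-w_0|\leq1/L$, then $y$ has the form \eqref{coord} with $w\in W$ and
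$$
|w|\leq3,\quad |q(w)|\geq t/2,\quad \xi_1=\cdots=\xi_r=0,\quad |(\xi,\eta)|\leq L|y-w_0| .
$$
Any larger $L$ also works, and the infimum of such $L$ is a semi-algebraic function of $t$ by the Tarski-Seidenberg theorem. By (F1) we may take $L=t^{-K}$ for some $K$ and all small $t$. After increasing $K$, all generators are also bounded by $t^{-K}$ at such points $w$.

Set $\gamma=1/(20\nu K)$ and $t=\delta^\gamma$, and put
$$
\lambda=t^{-K}=\delta^{-1/(20\nu)}\leq\delta^{-1/20},\qquad \sigma=\lambda^{4\nu+1}\delta\leq\delta^{3/4}.
$$
Since $\delta\leq1/\lambda$, our point $y$ has the above form with $|(\xi,\eta)|\leq\lambda\delta$. The point $w$ is fixed from now on. If $G\in J_{-l}$, $l\geq0$, is a fixed polynomial in $\xi$ of order at least $k$, then at $w$ we have
\begin{equation}\label{size}
|G(\xi)|\lesssim\lambda^l\sigma^k\qquad\text{whenever }|\xi|\lesssim\lambda\delta .
\end{equation}

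\emph{Step 2: an approximate solution on a large disc.} Let
$$
\hat y(s)=\sum_{k=0}^M y^{(k)}s^k/k! \, .
$$
The error $\hat y'-\tX(\hat y)$ is bounded by a constant on $|s|\leq\delta^{-2}$, and it vanishes to order $M$ at $0$. By the Schwarz lemma it is $O(\delta^M)$ on the disc $|s|\leq\delta^{-1}$. On the latter disc $|\hat y(s)-y|\leq2\delta$. So the coordinates $(\xi(s),\eta(s))$ of $\hat y(s)$ are $O(\lambda\delta)$ there, and they satisfy
$$
\xi'=f(\xi,\eta)+O(\lambda\delta^M),\qquad \eta'=B\eta+g(\xi,\eta)+O(\lambda\delta^M).
$$

\emph{Step 3: distance to the center manifold.} Let $H$ be the sum of the terms of $h$ of degree at most $M$. The polynomial $BH+g(\xi,H)-DH\cdot f(\xi,H)$ has order greater than $M$ and components in $J_0$. The entries of $H$ and $DH$ lie in $J_0$ as well. By \eqref{size}, these three quantities are respectively $O(\sigma^M)$, $O(\sigma^2)$ and $O(\sigma)$.

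Put $u(s)=\eta(s)-H(\xi(s))$. The derivatives of $f$ and $g$ with respect to $\eta$ are $O(\lambda\sigma)$ at points of size $O(\sigma)$. Hence
$$
u'=Bu+O(\lambda\sigma|u|)+O(\lambda\sigma^M)\qquad(|s|\leq\delta^{-1}).
$$
Let $\|\cdot\|$ be the supremum norm on this disc. As $u$ is a polynomial of degree at most $M^2$, Bernstein's inequality gives $\|u'\|\lesssim\delta\|u\|$. Multiplying the last equation by $B^{-1}=O(\lambda)$, we obtain
$$
\|u\|\lesssim(\lambda\delta+\lambda^2\sigma)\|u\|+\lambda^2\sigma^M .
$$
The factor in parentheses tends to $0$ with $\delta$. Thus $\|u\|\lesssim\lambda^2\sigma^M$.

\emph{Step 4: conclusion.} At $s=0$, the point $y$ is within $O(\lambda^3\sigma^M)$ of $y^*=w+U\xi+U'H(\xi)$, and $\xi_1=\cdots=\xi_r=0$. The definition of $\mathcal P_M(W)$ and \eqref{size} give $|Q(y^*)|\lesssim\lambda^M\sigma^M$. Therefore $|Q(y)|\lesssim\lambda^3\sigma^M+(\lambda\sigma)^M\lesssim\delta^{M/2}$.
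\end{proof}

Next we assemble the different strata. Let $\mathcal S(M,a,\varepsilon)$ be the set of points $y$ satisfying \eqref{slow} and $\dist(y,Z_m)\geq\varepsilon^{2a}$. For $\varepsilon<1$ this set shrinks when $a$ decreases.

\begin{lema}\label{global}
There are $a,\beta,C>0$ such that, for every $M\geq1$, some subspace of $\mathcal P_M$ of codimension at most $CM^m$ consists of polynomials $Q$ that are $O(\varepsilon^{\beta M})$ on $\mathcal S(M,a,\varepsilon)$ as $\varepsilon\to0$.
\end{lema}

\begin{proof}
Given an algebraic set $W\subset Z_1$ and $b\in(0,1/2]$, we prove the statement for those points of $\mathcal S(M,a,\varepsilon)$ that lie within $\varepsilon^b$ of $W$. The constants $a,\beta,C$ may depend on $W$ and $b$. This is enough, because $Z_1=\{y_0=0,\ \tX=0\}$, so that by (F1) all points satisfying \eqref{slow} lie within $\varepsilon^b$ of $Z_1$, for some $b$ and all small $\varepsilon$.

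We argue by induction on $\dim W$, the empty set being trivial. To combine finitely many cases, intersect the subspaces and take the smallest $a$ and $\beta$. So we may assume that $W$ is irreducible. If $W\subset Z_m$, take $2a<b$; there are then no points to consider.

Otherwise, let $\delta=\varepsilon^b$, so that $\varepsilon\leq\delta^2$, and pick $w_0\in W$ with $|y-w_0|\leq\delta$. The points for which $|q(w_0)|\geq\delta^\gamma$ are handled by Lemma~\ref{stratum} and \eqref{codim}, with $\beta=b/2$. By (F1), the remaining points lie within $\varepsilon^{b'}$ of $W'=W\cap\{q=0\}$, for small $\varepsilon$ and some $b'\in(0,1/2]$ independent of $M$. (If $W'$ is empty, there are no such points for small $\varepsilon$.) Since $\dim W'<\dim W$, the induction hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{aux}]
Take $a,\beta,C$ from Lemma~\ref{global}. Fix an integer $L\geq1$ with $\beta L\geq2A+4$, and let $M=LD$. The cone $\widehat Y$ over $\{1\}\times Y$ has dimension at least $m+1$. So the restrictions to $\widehat Y$ of the elements of $\mathcal P_D$ form a space of dimension at least $D^{m+1}/(m+1)!$. For $D$ large this exceeds $C(LD)^m$. Hence some $Q\in\mathcal P_D$ satisfies the estimate of Lemma~\ref{global} and does not vanish identically on $\widehat Y$.

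The set $\mathcal S(M,a,\varepsilon)$ is invariant under $y\mapsto e^{i\theta}y$. Taking Fourier coefficients in $\theta$, we see that each homogeneous component of $Q$ satisfies the same estimate. Choose a component $Q_j$, of degree $j\le D$, that does not vanish identically on $\widehat Y$, and set $P(x)=Q_j(1,x)$.

If $x\notin V_m(a)$ is $M$-slow and $R=R(x)$, then $y(x)\in\mathcal S(M,a,R^{-1/2})$. For $R$ large this gives
$$
|P(x)|=R^j|Q_j(y(x))|\lesssim R^{D-\beta M/2}\leq R^{-(A+1)D}.
$$
The proposition follows.
\end{proof}

\section{Applications to entire solutions}

In this section $a$ is the constant of Proposition~\ref{aux}.

\subsection{Confinement along a path}

Call a polynomial $P$ \emph{admissible} if there are $M$ and $R_0$ such that $|P(x)|\leq1/R(x)$ at all $M$-slow points $x\notin V_m(a)$ with $R(x)\geq R_0$. Let $E_m$ be the set of common zeros of the admissible polynomials. Proposition~\ref{aux} shows that $\dim E_m<m$.

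Fix an admissible $P\ne0$, of degree $D$, and put $b=1/(4D+4)$. For an entire solution $\varphi$, set $\varphi_0=1$ and consider the entire map
$$
F=P(\varphi)\cdot(\varphi_0,\varphi_1,\ldots,\varphi_n).
$$
It satisfies $|F|=|P(\varphi)|\,R(\varphi)\lesssim R(\varphi)^{D+1}$.

\begin{lema}\label{jump}
There is $h_*\geq1$, independent of $\varphi$, with the following property. If $|F(T)|\geq h_*$ and $\varphi(T)\notin V_m(a)$, then $|F(T')|\geq4|F(T)|$ for some $T'$ with $|T'-T|\leq|F(T)|^{-b}$.
\end{lema}

\begin{proof}
Write $R=R(\varphi(T))$, which is large when $h_*$ is large. The radius $\rho=|F(T)|^{-b}$ satisfies $\rho^{-1}\lesssim R^{1/4}$. Suppose that $|F|<4|F(T)|$ on the disc of radius $\rho$ about $T$, and choose $i$ maximizing $|F_i(T)|$. By Cauchy's estimate, $|F_i|\geq|F_i(T)|/2$ on the concentric disc of radius $\rho_1=c_n\rho$, where $c_n>0$ depends only on $n$.

On this smaller disc all the quotients $\varphi_j/\varphi_i=F_j/F_i$ are bounded by a constant $C_n$. Taking $j=0$, we see that $\log(C_n|\varphi_i|)$ is harmonic and non-negative there. Its value at $T$ is at most $\log(C_nR)$. By Harnack's inequality it is at most $\log R+O(1)$ on the disc of radius $\rho_1/\log R$. So $|\varphi|\lesssim R$ on that disc, and Cauchy's estimates give
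$$
|\varphi^{(k)}(T)|\lesssim R\,(R^{1/4}\log R)^k\qquad(1\leq k\leq M).
$$
For $R$ large, the point $\varphi(T)$ is therefore $M$-slow. Admissibility then gives $|F(T)|\leq1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Choose an admissible $P$ with $P\circ\varphi\not\equiv0$. Then $F$ is not constant, so we can join $0$ by a segment to a point $T_0$ with $|F(T_0)|\geq2h_*$. We construct points $T_j$ such that the numbers $h_j=|F(T_j)|$ satisfy $h_{j+1}\geq2h_j$.

Given $T_j$, let $\Omega$ be the component of $\{|F|>h_j/2\}$ containing it. The function $|F|$ is unbounded on $\Omega$. Otherwise, extending it by $h_j/2$ outside $\Omega$ would give a bounded non-constant subharmonic function on $\C$. Hence some polygonal path in $\Omega$ joins $T_j$ to a point where $|F|\geq2h_j$. There are two cases.
\begin{itemize}
\item If $\varphi$ maps this path into $V_m(a)$, follow it to its end, and call the endpoint $T_{j+1}$.
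\item Otherwise, follow it up to the first point $T$ with $\varphi(T)\notin V_m(a)$. Then follow the segment from $T$ to the point $T_{j+1}=T'$ given by Lemma~\ref{jump}. Call this segment \emph{exceptional}. Its length is at most $(h_j/2)^{-b}$, and $h_{j+1}\geq4|F(T)|\geq2h_j$.
\end{itemize}

Let $c$ be the concatenation of all these pieces. Each point of the $j$-th piece is within distance $1$ of a point where $|F|\geq h_j/2$, so $c$ is proper. The exceptional segments have total length at most
$$
\sum_{j\geq0}(2^{j-1}h_0)^{-b}\lesssim h_0^{-b}.
$$
On the rest of the $j$-th piece we have $\varphi\in V_m(a)$ and $R(\varphi)^{D+1}\gtrsim h_j$. This proves the statement for $V=V_m(a)$. Since $h_j\to\infty$ and each piece has finite length, it also proves it for every neighborhood of $\Sigma_m$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $\Sigma_m$ is empty, then so is $V_m(a)$. A proper path has infinite length, so Theorem~A forces every non-constant entire solution to lie in $E_m$. If $X$ is complete, these solutions cover the dense open set $\{X\neq0\}$. Hence $\Sigma_n\neq\emptyset$.
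\end{proof}

\subsection{Confinement over the whole plane}

\begin{proof}[Proof of Theorem~A$'$]
Let $\tau(r)$ be the mean of $\log R(\varphi)$ over the circle of radius $r$. It bounds the characteristic of each coordinate of $\varphi$, and $\tau(r)/\log r\to\infty$ because $\varphi$ is transcendental. Let $\tau_V(r)$ be the contribution to this mean of the points where $\varphi\notin V$.

Fix $A\geq1$ and apply Proposition~\ref{aux} to the Zariski closure of $\varphi(\C)$. Increase $R_0$ so that $V$ contains $V_m(a)\cap\{R\geq R_0\}$. The points contributing to $\tau_V(r)$ are of three kinds.

Points with $R(\varphi)<R_0$ contribute $O(1)$.

At the other points where $\varphi$ is $M$-slow, we have $AD\log R(\varphi)\leq\log^+(1/|P(\varphi)|)$. The circle means of $\log|P(\varphi)|$ are bounded below for $r\geq1$, and those of $\log^+|P(\varphi)|$ are at most $D\tau(r)+O(1)$. So these points contribute at most $\tau(r)/A+O(1)$.

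At a point where $\varphi$ is not $M$-slow, we have
$$
\tfrac12\log R(\varphi)\leq\sum_{k=1}^M\ \sum_{\varphi_j\not\equiv0}\log^+|\varphi_j^{(k)}/\varphi_j| .
$$

Combining the three cases with (F2), we obtain, for $1\leq r<r'$,
$$
\tau_V(r)\leq\frac{\tau(r)}A+C_A\Big(1+\log^+\tau(r')+\log r'+\log^+\frac1{r'-r}\Big).
$$
Given $\rho>2$, take $r'=(r+\rho)/2$ and integrate against $r\,dr$ over $1\leq r<\rho$. With $I(\rho)=\int_0^\rho\tau(r)\,r\,dr$, the result is
$$
\int_0^\rho\tau_V(r)\,r\,dr\leq\frac{I(\rho)}A+C'_A\Big(\rho^2\log\rho+\int_{\rho/2}^\rho\log^+\tau(s)\,s\,ds\Big).
$$
Both terms in parentheses are $o(I(\rho))$. Since $A$ is arbitrary, the theorem follows.
\end{proof}

\section{Theorem~C and steepest descent trajectories}

Let $f$ be a polynomial of degree $d'\geq1$, let $\tilde f$ be its homogenization, and put
$$
N_f=\{[y]\in\C P(n) \,;\, (\tX^k\tilde f)(y)=0\text{ for all }k\geq1\}.
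$$
We shall prove the estimate of Theorem~C for every neighborhood $V$ of $N_f$. As in \cite{RR}, the time is bounded by a geometric series. The first lemma takes care of the critical points of $f$ along the solutions.

\begin{lema}\label{gain}
Let $\mathcal G$ be a compact family of non-constant holomorphic functions on the disc $|s|<5r$, and let $\kappa>0$. There is $c_0>0$ with the following property. If $g\in\mathcal G$ satisfies $d|g|\geq\kappa|dg|$ along a path of length $r$ issued from $0$, then $|g|$ increases by at least $c_0$ along this path.
\end{lema}

\begin{proof}
Let $s_1,\ldots,s_l$ be the zeros of $g'$ in $|s|\leq4r$, with multiplicity. By compactness and Hurwitz's theorem, $l$ is bounded by some $N\geq1$, and $|g'(s)|$ is comparable to $\prod|s-s_i|$ on $|s|\leq3r$, uniformly in $g$.

Let $|s|\leq r$. If no $s_i$ is within distance $r$ of $s$, then $|g'(s)|\gtrsim1$. Otherwise let $s_j$ be the nearest one. For $\zeta$ in the segment $[s,s_j]$ we have $|\zeta-s_i|\leq2|s-s_i|$ for all $i$, so $|g'(\zeta)|\lesssim|g'(s)|$. Also $|s-s_j|^N\lesssim|g'(s)|$. Hence $|g(s)-g(s_j)|\lesssim|g'(s)|^{1+1/N}$. In both cases,
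$$
\frac1{|g'(s)|}\lesssim1+\sum_j\big||g(s)|-|g(s_j)|\big|^{-N/(N+1)} .
$$
If $\Delta$ is the increase of $|g|$ along the path, it follows that
$$
r\leq\frac1\kappa\int\frac{d|g|}{|g'|}\lesssim\Delta+\Delta^{1/(N+1)} .
$$
This bounds $\Delta$ from below.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $V$ be an open neighborhood of $N_f$, and let $\Psi_s$ be the local flow of $\tX$. For a small fixed $r$, the functions $g_y(s)=\tilde f(\Psi_s(y))$, with $|y|=1$ and $[y]\notin V$, form a family as in Lemma~\ref{gain}. If $x=\varphi(T)$ and $R=R(x)$, homogeneity gives
$$
f(\varphi(T+R^{1-d}s))=R^{d'}g_{y(x)}(s).
$$
So if $x=\varphi(c(t))\notin V$, then $|w|$ increases by at least $c_0R^{d'}$ over the interval $[t,t+rR^{1-d}]$, unless the path ends earlier. Moreover $R^{d'}\gtrsim1+|w(t)|$.

Let $t_1$ be the first time spent outside $V$. Let $t_{j+1}$ be the first such time that is at least $t_j+rR_j^{1-d}$, where $R_j=R(\varphi(c(t_j)))$. Since $|w|$ is non-decreasing, the numbers $h_j=1+|w(t_j)|$ satisfy $h_{j+1}\geq(1+c_1)h_j$ for a uniform $c_1>0$. In particular the $t_j$ do not accumulate in the domain of $c$. The time spent outside $V$ is thus at most
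$$
\sum_j rR_j^{1-d}\lesssim\sum_j h_j^{-(d-1)/d'}\lesssim(1+|w(0)|)^{-(d-1)/d'} .
$$

It remains to show that $N_f\subset S(X)$ for generic $f$ of degree $n+1$. If $[y]\notin S(X)$, then $y$ and $\tX(y)$ are linearly independent. Choose linear forms $L_0,L_1$ with $L_0(y)=1$, $L_1(y)=0$ and $L_1(\tX(y))=1$. The form $L_0^{n+1-j}L_1^j$ vanishes to order exactly $j$ at $s=0$ along $\Psi_s(y)$. Hence the $n+1$ linear conditions $(\tX^k\tilde f)(y)=0$, $1\leq k\leq n+1$, on $\tilde f$ are independent. As $[y]$ ranges over a variety of dimension $n$, the forms satisfying them at some $[y]\notin S(X)$ lie in a proper algebraic subset.
\end{proof}

\section{Theorem~D and invariant measures}

\begin{proof}[Proof of Theorem~D]
Let $\Phi_T$ be the flow of $X$, and let $\mu$ be a finite invariant measure. Fix a closed ball $\mathbb B$ about the origin, and let $\mathcal U$ be the union of the orbits meeting $\mathbb B$. By (F3), it suffices to treat the restriction of $\mu$ to $\mathcal U$. This restriction is invariant, and we still call it $\mu$.

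For $s$ large, set
$$
\rho_s(p)=\inf\{|T| \,;\, |\Phi_T(p)|\geq s\},\qquad r_s=\min_{\mathbb B}\rho_s .
$$
Liouville's theorem shows that $r_s$ is finite, and completeness shows that $r_s\to\infty$.

We claim that $\rho_s/r_s\to\infty$ in $\mu$-measure. If $\Phi_T(p)\in\mathbb B$, then $\rho_s(p)\geq r_s-|T|$. By dominated convergence, $\mu\{\rho_s\leq r_s/2\}\to0$. Suppose now that $\rho_s(p)\leq Ar_s$. Then the disc $|T|\leq(A+\frac12)r_s$ contains a disc of radius $r_s/2$ on which $\rho_s(\Phi_T(p))\leq r_s/2$. Invariance and Fubini's theorem give
$$
\mu\{\rho_s\leq Ar_s\}\leq(2A+1)^2\,\mu\{\rho_s\leq r_s/2\},
$$
which proves the claim.

Write $\Phi_T(p)=p+\sum_{k\geq1}a_k(p)T^k$, where $a_k$ is a polynomial map of degree at most $dk$. There are $p\in\mathbb B$ and $T$ with $|T|=r_s$ and $|\Phi_T(p)|\geq s$. For $s$ large this implies $\sum_k|a_k(p)|r_s^k\geq s/2$. So there is $k=k(s)$ with $r_s^k\sup_{\mathbb B}|a_k|\geq4^{-k}s$. Define
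$$
v_s=\frac1k\log\frac{|a_k|}{\sup_{\mathbb B}|a_k|}\, .
$$
By (F3), these plurisubharmonic functions are locally uniformly bounded above, and they are bounded in $L^1_{\rm loc}$. Cauchy's estimate $|a_k|\leq s\rho_s^{-k}$ gives $v_s\leq\log(4r_s/\rho_s)$. Hence $v_s\to-\infty$ in $\mu$-measure.

Choose $s_j$ with $\mu\{v_{s_j}>-2^j\}\leq2^{-j}$. Then $\sum_j2^{-j}v_{s_j}$ is a locally integrable plurisubharmonic function. By the Borel-Cantelli lemma, it equals $-\infty$ almost everywhere with respect to $\mu$.
\end{proof}

\section{Examples}

All the vector fields below are complete, since they are integrated by successively solving linear equations with entire coefficients.

\begin{exam}\label{ex-m}
Let $m<n$, and let $1=\lambda_1>\cdots>\lambda_m>0$ be linearly independent over $\Q$. On $\C^m\times\C^{n-m}$ consider
$$
\dot x_j=\lambda_jx_j,\qquad \dot u=x_1u .
$$
The solution $x_j=e^{\lambda_jT}$, $u=0$ has Zariski closure of dimension $m$. Its only accumulation point on $\Delta_\infty$ is the direction of the $x_1$-axis, where $DX_2$ has exactly $m$ zero eigenvalues. So this solution avoids a neighborhood of $\Sigma_{m+1}$.
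\end{exam}

\begin{exam}\label{ex-nil}
On $\C^4$ consider
$$
\dot x_1=x_1,\quad \dot x_2=x_2,\quad \dot u_1=x_1u_2,\quad \dot u_2=x_2u_1 .
$$
If the linear part of $zX$ vanished at a point $[v]\in\Sigma_1$, the image of $DX_2(v)$ would lie in $\C v$. Write $v=(x,u)$. If $x\neq0$, this image is a non-zero subspace of $\{x=0\}$. If $x=0$, it contains $(0,0,u_2,0)$ and $(0,0,0,u_1)$. In neither case does it lie in $\C v$. So no singularity at infinity has zero linear part.
\end{exam}

\begin{exam}\label{ex-weight}
The system $\dot x=x$, $\dot u=xu$ has the Zariski dense solution $(e^T,\exp e^T)$. This solution is bounded on the left half-plane. So Theorem~A$'$ fails for unweighted area.
\end{exam}

\begin{exam}\label{ex-counter}
On $\C\times\C^2$ consider
$$
\dot x=x,\qquad \dot u=(x+1)u .
$$
Here $S(X)$ consists of the origin and of the points at infinity where $x=0$ or $u=0$. The foliation induced on $\Delta_\infty$ is the pencil of lines through $\{u=0\}$. In \cite[Section~6.1]{RR} the coordinate $z=1/f$ is chosen so that the line $\{f=0\}\subset\Delta_\infty$ is not invariant. This means that $f=\alpha x+\ell(u)$, with $\ell$ linear and $\alpha\neq0$.

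Take a unit vector $u_0\in\ker\ell$ and any $\rho>0$. Along the solution
$$
x=i\rho e^T,\qquad u=\rho\,e^T\exp\big(i\rho(e^T-1)\big)\,u_0
$$
we have $f=i\alpha\rho e^T$. So the steepest descent trajectory of $|z|$ issued from $T=0$ is the half-line $T\geq0$. On it $|x|=|u|\geq\rho$, and hence its closure in $\C P(3)$ is disjoint from $S(X)$. This trajectory spends an infinite time outside a neighborhood of $S(X)$, and it can start arbitrarily close to $\Delta_\infty$.

Thus Theorem~A of \cite{RR} does not hold as stated. Its proof uses a positive lower bound for a form $\omega_1$, which vanishes identically on the leaf at infinity approached here. By contrast, along the line $\operatorname{Im}T=-\pi/2$ the same solution converges to a nilpotent singularity, in agreement with Theorem~A above.
\end{exam}

\section{Appendix: two problems}

\noindent $\bullet$ {\bf Unweighted averages}. Let $X$ be complete. Is every finite invariant measure carried by the zeros of $X$? Theorem~D leaves only measures on pluripolar sets to be considered. A positive answer would imply that every orbit visits each compact subset of $\{X\neq0\}$ at a set of times of Euclidean density zero.

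\vspace{0.2cm}

\noindent $\bullet$ {\bf Asymptotic paths}. Can the exceptional segments in the proof of Theorem~A be removed, so that $\varphi(c(t))$ actually converges to $\Sigma_m$? Our argument bounds their total length, but it does not exclude that infinitely many of them are needed.

\end{document}
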